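# Robust fault-tolerant facility location with many failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *uncapacitated facility location* problem asks for a set of facilities in a graph that minimizes the opening cost plus the cost of shipping each demand from its nearest facility. In the *robust fault-tolerant* version, due to Chechik and Peleg, an adversary sees the chosen set and closes up to $\alpha$ facilities before shipping begins. The published approximation ratios grow linearly with $\alpha$. We give a deterministic $O(\log\alpha)$-approximation that runs in polynomial time even when $\alpha$ is part of the input. The same ratio holds when some facilities are harder to close than others. It also holds for the robust $k$-median and matroid median problems, with no violation of the constraint. On planar, minor-free and doubling graphs the ratio improves to a constant. Using the recent hardness theorem for uniform sparsest cut, we show that no constant ratio is possible on general graphs unless P = NP.

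## Introduction

### The robust facility location problem with many failures

A robust solution to a location problem is judged by its cost after the worst possible failure. In the *robust $\alpha$-fault-tolerant facility location* problem ($\alpha$_RFTFL) of Chechik and Peleg [CP], one opens a set $R$ of facilities. An adversary then closes at most $\alpha$ of them, and each client is served by its nearest surviving facility. The goal is to minimize the opening cost plus the worst-case shipping cost.

We ask how well this problem can be approximated when $\alpha$ is large. There are two obstacles. The natural linear program has a scenario for every set of failures, and its integrality gap is at least $\alpha+1$ [BGS]. Moreover, evaluating a given solution is itself an optimization problem, which we call the *attack* problem.

We show that, up to a constant factor, only the second obstacle matters: a $\rho$-approximation for the attack problem yields an $O(\rho)$-approximation for $\alpha$_RFTFL. We then study the attack problem, with the following results.

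1. $\alpha$_RFTFL has a deterministic polynomial time $O(\log\alpha)$-approximation for arbitrary $\alpha$. This remains true if facilities have different integer *strengths* and $\alpha$ bounds the total strength closed (Theorem 2.8).
2. For unit strengths, the same ratio is achievable when $R$ must be independent in a matroid, for example when $|R|\le k$ (Theorem 3.3).
3. For unit strengths, both ratios become constant on graphs that exclude a fixed minor or have bounded doubling dimension (Section 2.3).
4. On general graphs, $\alpha$_RFTFL and the attack problem are NP-hard to approximate within any constant (Theorem 4.5).

The last result relies on a theorem from the recent preprints [Ope, Bon]. The algorithms do not. We have not optimized constants, so the earlier ratios are better for small $\alpha$. The exact growth of the best possible ratio remains open.

### Related Work

The approximation threshold of ordinary metric facility location is now known to be about $1.463$; see [HMM] and its references. In the fault-tolerant model of Jain and Vazirani [JV], each client pays for several connections. Constant ratios are known in that model for facility location [BSS] and for $k$-median [HHL+]. Its objective is a sum over clients, whereas here one set of failures acts on all clients together.

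Chechik and Peleg [CP] obtained ratio $6.5$ for one failure and $1.5+7.5\alpha$ in general. Byrka, Ghodsi and Srinivasan [BGS] improved the general ratio to $\alpha+5+4/\alpha$. Both algorithms take time $n^{O(\alpha)}$. The best published ratio we know of is $\alpha+4$ [CYT].

The attack problem is the *$r$-interdiction median* problem of Church, Scaparra and Middleton [CSM]. It has been studied mainly through integer programming, and we know of no earlier polylogarithmic guarantee for it.

We borrow several tools.

* Using the adversary's problem for separation appears in [FJMM]. The round-or-cut method and knapsack cover inequalities are from [CFLP].
* Finding an oversized attack and extracting a feasible one follows Zenklusen's approach to spanning tree interdiction [Zen]. Our extraction uses the partition of [CKR] and the analysis of [MN], with a scale that varies from point to point as in [LN].
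* Our bundles are those of fractional greedy capture [EM]; compare also [HHL+]. Section 3 combines them with the filtering of [CGTS] and with matroid intersection, as in work on matroid median [KKN+, Swa].
* Section 4 tensorizes an isoperimetric inequality, in the spirit of [BH].

## 1. Preliminaries

An instance $I$ consists of a connected graph on $n$ nodes $V$ with positive edge lengths, demands $\omega(v)\ge0$ (not all zero), opening costs $f(v)\ge0$, and an integer $\alpha\ge1$. All data are rational. Each node also has a *strength* $s(v)\in\{1,\dots,\alpha+1\}$, and $s(V)>\alpha$. The problem of [CP] is the case $s\equiv1$. Strength $\alpha+1$ models a fully protected facility.

Let $d$ be the shortest path metric, with $d(v,\emptyset)=\infty$, and let $B(v,r)=\{u: d(u,v)\le r\}$. For a vector $y$ we write $y(U)=\sum_{i\in U}y_i$. The notation $O(\log\alpha)$ stands for $O(\log(\alpha+1))$. Define

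$$C_{facil}(R)=\sum_{i\in R}f(i),\qquad C_{ship}(R)=\sum_{v\in V}\omega(v)\,d(v,R).$$

An *attack* on $R$ is a set $F\subseteq R$ with $s(F)\le\alpha$. Let

$$C_{att}(R)=\max_{F\text{ an attack on }R}C_{ship}(R\setminus F),\qquad C_{\alpha\_RFTFL}(R)=C_{facil}(R)+C_{att}(R).$$

The minimum of $C_{\alpha\_RFTFL}$ is denoted by $C^*$. A *$\rho$-approximation for the attack problem* receives $R$ with $s(R)>\alpha$ and returns an attack $F$ with $C_{ship}(R\setminus F)\ge C_{att}(R)/\rho$.

If every node of positive demand has opening cost $0$ and strength $\alpha+1$, then opening these nodes gives cost $0$. We exclude this case. Then $C^*\ge T_0$, where $T_0$ is the least positive number of the form $f(v)$ or $\omega(v)d(u,v)$.

We use the round-or-cut method in the following form.

**Lemma 1.1.** *For each $T>0$, let $\mathcal P_T\subseteq[0,1]^V$ be a polytope defined by inequalities of polynomial encoding length, and suppose it is nonempty whenever $T\ge C^*$. Suppose a polynomial time procedure, given $T$ and $y$, returns either an inequality of $\mathcal P_T$ violated by $y$ or a solution of cost at most $cT$. Then there is a polynomial time $2c$-approximation.*

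**Proof:** For $T=T_0,2T_0,4T_0,\dots$, run the ellipsoid method [GLS] with the procedure as its separation oracle, and stop at the first solution returned. If $\mathcal P_T\neq\emptyset$ and no solution is returned earlier, the method reaches a point of $\mathcal P_T$ in polynomial time. At that point the procedure must return a solution. Hence we stop with $T\le2C^*$. ∎

## 2. A logarithmic approximation algorithm for $\alpha$_RFTFL

### 2.1 The attack problem and its approximation

Fix $R$ with $s(R)>\alpha$, and let

$$a(v)=\min\{r\ge0:\ s(R\cap B(v,r))>\alpha\},\qquad R'=\{i\in R: s(i)\le\alpha\}.$$

The function $a$ is 1-Lipschitz, and it is positive on $R'$. The facilities at distance less than $a(v)$ from $v$ have total strength at most $\alpha$. In particular, they lie in $R'$ and number at most $\alpha$. For $U\subseteq R'$ define

$$p_U(v)=\min\{a(v),d(v,R\setminus U)\},\qquad H(U)=\sum_v\omega(v)p_U(v).$$

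Every attack $F$ leaves a survivor in $B(v,a(v))$, so $H(F)=C_{ship}(R\setminus F)$.

A partition of $R'$ is *admissible* if each part has strength at most $\alpha$. For $\varepsilon\le1$, a node $v$ is *$\varepsilon$-padded* if the facilities at distance less than $\varepsilon a(v)$ from $v$, if there are any, lie in one part.

> **Algorithm $A_{att}(I,R)$**
> 1. Find a set $U\subseteq R'$ as in Lemma 2.1.
> 2. Find an admissible partition as in Lemma 2.2, for the node weights $\omega(v)p_U(v)$.
> 3. Intersect each part with $U$. While two of the resulting sets have total strength at most $\alpha$, merge them.
> 4. Among the resulting sets and $\emptyset$, return the set $F$ maximizing $C_{ship}(R\setminus F)$.

**Lemma 2.1.** *In polynomial time one can find $U\subseteq R'$ with $\dfrac{H(U)}{\alpha+s(U)}\ge\dfrac{C_{att}(R)}{2\alpha}$.*

**Proof:** Over $x\in[0,1]^{R'}$ with $\sum_i s(i)x_i\le\alpha$, maximize

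$$\sum_v\omega(v)\int_0^{a(v)}\min\{x_i: i\in R\cap B(v,r)\}\,dr,$$

where an empty minimum is $1$. Each node has at most $n$ distinct balls, so this is a linear program of polynomial size. At the indicator vector of a set $U$, the objective equals $H(U)$. Thus the optimum is at least $C_{att}(R)$.

For an optimal $x$ and uniform $\theta\in(0,1]$, let $U_\theta=\{i:x_i\ge\theta\}$. Then $\mathbb E\,H(U_\theta)$ equals the optimum, and $\mathbb E[\alpha+s(U_\theta)]\le2\alpha$. One of the at most $n+1$ level sets is therefore as required. ∎

Let $m=\lceil\log_2(\alpha+1)\rceil$.

**Lemma 2.2.** *Given nonnegative node weights, one can find in polynomial time an admissible partition whose $\frac1{18m}$-padded nodes carry at least half of the weight.*

**Proof:** Put $\Delta=1/(9m)$. For $0\le j\le2m+1$ let

$$N_j(v)=\{c\in R':\ d(v,c)\le j\Delta\,a(c)\}.$$

If $c\in N_j(v)$, then $d(v,c)\le a(c)/3$, so $a(v)\ge2a(c)/3>d(v,c)$. Hence $|N_j(v)|\le\alpha$.

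Choose $j\in\{1,\dots,m\}$ and an ordering of $R'$ independently and uniformly. Assign each $i\in R'$ to the first member of $N_{2j}(i)$, a set that contains $i$. The nodes assigned to $c$ lie within distance $a(c)/3$ of $c$, so this partition is admissible.

Fix $v$, and let $D=\{i\in R:d(v,i)<\Delta a(v)/2\}$. If $D$ is empty then $v$ is padded, so assume it is not. Let $i\in D$ and $0\le l\le2m$. Every $c\in N_l(v)\cup N_l(i)$ satisfies $a(v)\le\frac43a(c)+\frac1{18}a(v)$. Thus $a(v)\le2a(c)$ and $d(v,i)\le\Delta a(c)$. It follows that

$$N_l(v)\subseteq N_{l+1}(i)\qquad\text{and}\qquad N_l(i)\subseteq N_{l+1}(v).$$

In particular $i\in N_1(v)$, so $N_1(v)\ne\emptyset$.

Let $E_v$ be the event that the first member of $N_{2j+1}(v)$ lies in $N_{2j-1}(v)$. On this event, all of $D$ is assigned to that member, and $v$ is padded. By the inequality of arithmetic and geometric means,

$$\Pr[E_v]=\frac1m\sum_{j=1}^m\frac{|N_{2j-1}(v)|}{|N_{2j+1}(v)|}\ge\left(\frac{|N_1(v)|}{|N_{2m+1}(v)|}\right)^{1/m}\ge\alpha^{-1/m}\ge\frac12 .$$

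To derandomize, fix $j$ and then build the ordering one node at a time by conditional expectations. The conditional probability of $E_v$ is $|N_{2j-1}(v)|/|N_{2j+1}(v)|$ until a member of $N_{2j+1}(v)$ is placed, and is $0$ or $1$ afterwards. ∎

**Lemma 2.3.** *Suppose Step 2 produces an admissible partition whose $\varepsilon$-padded nodes carry weight at least $\pi H(U)$. Then the returned attack satisfies $C_{ship}(R\setminus F)\ge\frac{\varepsilon\pi}4C_{att}(R)$.*

**Proof:** Let $F_1,\dots,F_L$ be the sets left by Step 3, with $F_1=\emptyset$ if there are none. Each is an attack. At most one has strength at most $\alpha/2$, so $L\le2(\alpha+s(U))/\alpha$.

If $v$ is padded, then the facilities at distance less than $\varepsilon p_U(v)$ from $v$ lie in $U$ and in one part. They therefore lie in one set $F_l$, and $d(v,R\setminus F_l)\ge\varepsilon p_U(v)$. Hence $\sum_lC_{ship}(R\setminus F_l)\ge\varepsilon\pi H(U)$. Divide by $L$ and apply Lemma 2.1. ∎

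Lemmas 2.2 and 2.3 give the following.

**Theorem 2.4.** *Algorithm $A_{att}$ is a deterministic polynomial time $144\lceil\log_2(\alpha+1)\rceil$-approximation for the attack problem.*

### 2.2 $O(\log\alpha)$-approximation algorithm for $\alpha$_RFTFL

We round a fractional solution and attack the result. If the attack causes a large shipping cost, we turn it into a violated inequality. The rounding uses the following procedure, whose input is a vector $z\in[0,1]^V$.

> **Algorithm $A_{bundle}(z)$**
>
> Set $z'\gets z$. While $z'(V)\ge1$:
> 1. Choose a ball $B(c,r)$ of minimum radius with $z'(B(c,r))\ge1$.
> 2. Greedily choose a vector $0\le b\le z'$, supported in this ball, with $b(V)=1$.
> 3. Record $b$ as a *bundle* of radius $r_b=r$, and set $z'\gets z'-b$.

**Lemma 2.5.** *The support of a bundle $b$ has diameter at most $2r_b$. For all $v$ and $r$, less than one unit of the $z$-mass in $B(v,r)$ lies outside the bundles of radius at most $r$.*

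**Proof:** The first claim is immediate. Bundles are created in nondecreasing order of radius. Once those of radius at most $r$ have been subtracted, no ball of radius $r$ has remaining mass $1$ or more. ∎

Next we describe the inequalities. Take a set $A\subseteq V$ with $s(A)\le\alpha$. Take radii $\lambda(v)$, each equal either to a third of some distance or to $2T/\omega(V)$. Put

$$P=\sum_v\omega(v)\lambda(v),\qquad P_i=\sum_{v:\ d(v,i)<\lambda(v)}\omega(v)\lambda(v).$$

Let $\mathcal P_T$ consist of all $y\in[0,1]^V$ with $\sum_if(i)y_i\le T$ such that, for every choice of $A$ and $\lambda$ with $P\ge2T$,

$$\sum_{i\notin A}\min\left\{\frac{s(i)}{\alpha+1-s(A)},\ \frac{P_i}{P-T}\right\}y_i\ \ge\ 1. \tag{1}$$

The two terms represent the adversary's two options at facility $i$. It can pay to close $i$, or it can leave $i$ open and give up the clients near it.

**Lemma 2.6.** *If $T\ge C^*$, then $\mathcal P_T$ contains the indicator vector of an optimal solution $R^*$.*

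**Proof:** Only (1) needs checking. Suppose it fails. Let $X$ consist of the nodes of $R^*\setminus A$ at which the first term attains the minimum, and let $X'=R^*\setminus(A\cup X)$. Then $s(X)<\alpha+1-s(A)$. Strengths are integers, so $R^*\setminus X'$ is an attack on $R^*$.

Also $\sum_{i\in X'}P_i<P-T$. Hence the nodes $v$ with $d(v,X')\ge\lambda(v)$ contribute more than $T$ to $P$. Thus $C_{att}(R^*)\ge C_{ship}(X')>T$, a contradiction. ∎

Divide $V$ into *classes* according to $\lfloor\log_2s(i)\rfloor$. Let $q\le1+\log_2(\alpha+1)$ be the number of nonempty classes, and let $\gamma=2+2q$. If $y\notin[0,1]^V$ or $\sum_i f(i)y_i>T$, we return that violated inequality. Otherwise we proceed in three stages.

> **Algorithm $A_{cut}(I,T,y)$**
>
> **Stage 1:** Let $R_0=\{i:y_i\ge1/\gamma\}$. For each class, run $A_{bundle}$ on the restriction of $\gamma y$ to the nodes of that class outside $R_0$. By minimum cost bipartite matching, choose distinct nodes $o_b\in\operatorname{supp}b$, one for each bundle. Let $R$ consist of $R_0$ and these nodes.
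>
> **Stage 2:** If $s(R)>\alpha$, compute a $\rho$-approximate attack $F$ and set $\lambda(v)=d(v,R\setminus F)/3$. Otherwise set $F=R$ and $\lambda(v)=2T/\omega(V)$.
>
> **Stage 3:** If $P<2T$, return $R$. Otherwise return inequality (1) for these radii and $A=F\cap R_0$.

**Lemma 2.7.** *Algorithm $A_{cut}$ returns either a violated inequality or a solution of cost at most $(\gamma+6\rho)T$.*

**Proof:** The bundles define a fractional matching that saturates every bundle and uses each node $i\notin R_0$ to an extent at most $\gamma y_i<1$. By integrality of the bipartite matching polytope, the nodes $o_b$ exist and $C_{facil}(R)\le\gamma\sum_if(i)y_i\le\gamma T$.

If $P<2T$, then the first case of Stage 2 applied, and $C_{att}(R)\le\rho\,C_{ship}(R\setminus F)=3\rho P<6\rho T$.

Now suppose $P\ge2T$. Call a bundle *dead* if $o_b\in F$. Consider a bundle of radius at most $\lambda(v)$ whose support meets $\{i:d(v,i)<\lambda(v)\}$. It satisfies $d(v,o_b)<3\lambda(v)$, so it is dead. (In the second case of Stage 2, every bundle is dead.) Let $z$ be the restriction of $\gamma y$ to $V\setminus R_0$, minus the sum of the dead bundles. Applying Lemma 2.5 to each class gives $z(\{i:d(v,i)<\lambda(v)\})<q$ for every $v$. Hence

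$$\sum_i\frac{P_i}{P-T}\,z_i\le\frac{qP}{P-T}\le2q.$$

Strengths within a class differ by a factor of at most $2$, so

$$\sum_{b\text{ dead}}\ \sum_i s(i)b_i\le2s(F\setminus A)<2(\alpha+1-s(A)).$$

Finally, a node $i\in R_0\setminus A$ survives the attack, so $P_i=0$.

Use the first term of the minimum in (1) on the dead bundles, and the second term on everything else. Then $\gamma$ times the left side of (1) is less than $2+2q=\gamma$, so (1) is violated. ∎

Lemmas 1.1, 2.6 and 2.7, together with Theorem 2.4, prove the main result.

**Theorem 2.8.** *A polynomial time $\rho$-approximation for the attack problem yields a polynomial time $(4+4q+12\rho)$-approximation for $\alpha$_RFTFL. In particular, $\alpha$_RFTFL with arbitrary strengths has a deterministic $O(\log\alpha)$-approximation whose running time is polynomial in the input size.*

### 2.3 Constant approximation for minor-free and doubling graphs

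Call a metric *$\beta$-decomposable*, for $\beta\ge1$, if for every $D>0$ one can sample in polynomial time a partition with two properties. Its parts have diameter at most $D$, and each ball $B(v,D/\beta)$ lies in one part with probability at least $1/2$. Graphs excluding a fixed minor are $O(1)$-decomposable [KPR, AGG+], and so are metrics of bounded doubling dimension [GKL].

**Theorem 2.9.** *On $\beta$-decomposable metrics, the attack problem has a $256\beta$-approximation running in expected polynomial time. Consequently, $\alpha$_RFTFL with unit strengths has an $O(\beta)$-approximation running in expected polynomial time.*

**Proof:** We replace Step 2 of $A_{att}$. Choose $\theta\in\{1,2\}$ uniformly. Group the nodes $i\in R'$ by the integer $j$ for which $\theta4^j\le a(i)<\theta4^{j+1}$. Split group $j$ using a sampled partition with $D=\theta4^j/2$. Since $D<a(i)$ throughout the group, the result is admissible.

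Let $a(v)>0$. On $B(v,a(v)/8)$, the values of $a$ lie in an interval containing at most one power of $2$. So with probability at least $1/2$ they all correspond to one index $j$, for which $D>a(v)/8$. Hence every node is $\frac1{8\beta}$-padded with probability at least $1/4$.

The padded nodes therefore carry at least $1/8$ of the weight with probability at least $1/7$. Repeat until they do, and apply Lemma 2.3. The last claim follows from Theorem 2.8 with $q=1$. ∎

## 3. An approximation algorithm for robust $k$-median and matroid median

In this section all strengths are $1$. The set $R$ must be independent in a matroid $\mathcal M$ on $V$ of rank at least $\alpha+1$, given by an independence oracle. Now $C^*$ denotes the optimum under this constraint. We can no longer scale up the fractional solution, so we need a different rounding.

We use two standard facts [Sch]. Separation over a matroid polytope takes polynomial time. The intersection of two matroid polytopes is the convex hull of the common independent sets, and a minimum weight common independent set of a given size can be found in polynomial time.

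For $y\ge0$ with $y(V)\ge1$, define

$$t(v)=\min\{r:y(B(v,r))\ge1\},\qquad c(v)=\int_0^{t(v)}\bigl(1-y(B(v,r))\bigr)\,dr .$$

Thus $c(v)$ is the fractional connection distance of $v$. It is the maximum of the affine functions $r-\sum_i(r-d(v,i))^+y_i$ over the distances $r$ from $v$. Let $\mathcal P_T$ be the polytope given by

$$y\text{ lies in the matroid polytope of }\mathcal M,\qquad y(V)\ge\alpha+1,\qquad\sum_if(i)y_i+\sum_v\omega(v)c(v)\le T, \tag{2}$$

$$y(U)\ge\alpha+1\quad\text{for every }U\subseteq V\text{ with }C_{ship}(V\setminus U)>T. \tag{3}$$

For $T\ge C^*$, the indicator vector of an optimal set $R^*$ satisfies (2). It also satisfies (3), because $|R^*\cap U|\le\alpha$ implies $C_{ship}(V\setminus U)\le C_{ship}(R^*\setminus U)\le T$. Separation over (2) takes polynomial time, so fix a vector $y$ satisfying (2).

### 3.1 Rounding within the matroid

Run $A_{bundle}(y)$. It produces at least $\alpha+1$ bundles.

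**Lemma 3.1.** *In polynomial time one can find an independent set $R$ and distinct nodes $o_b\in R$, one for each bundle, such that*

*(a) $d(i,o_b)\le4r_b$ for every $i\in\operatorname{supp}b$;*

*(b) $C_{facil}(R)+C_{ship}(R)\le40T$.*

**Proof:** Call $v$ *concentrated* if $c(v)<t(v)/8$. Scan the concentrated nodes in nondecreasing order of $c(v)$. Select $v$ if $A_v=B(v,t(v)/4)$ is disjoint from the balls selected earlier. The selected balls, together with the remaining singletons, are called *atoms*. Each atom has $y$-mass at most $1$.

Let $v$ be concentrated. Then $A_v$ meets $A_x$ for some selected $x$ with $c(x)\le c(v)$. Let $u$ be whichever of $v,x$ has the larger value of $t$. By Markov's inequality, $B(v,2c(v))$ and $B(x,2c(x))$ each have mass at least $1/2$. Both lie in $B(u,3t(u)/4)$, whose mass is less than $1$. So they intersect, and

$$d(v,x)\le4c(v). \tag{4}$$

Add a dummy node of cost zero, which is free in $\mathcal M$ and forms its own atom. Give it the mass needed to complete the leftover of $A_{bundle}$ to one *extra* bundle. The total mass now equals the number $N$ of bundles, including the extra one.

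Define a second matroid $\mathcal M'$ as follows. A set is independent if it has at most one node in each atom, and its atoms can be matched to distinct bundles whose supports they meet. This is a transversal matroid on the atoms, with each atom replaced by parallel elements.

The numbers $b(A)$ form a fractional matching between bundles $b$ and atoms $A$. So for any set $X$, the total mass of the atoms meeting $X$ is at most the rank of $X$ in $\mathcal M'$. Hence $y$ lies in both matroid polytopes and is a convex combination of common independent sets. These have size at most $N$ and average size $N$, so all have size $N$.

Take any common independent set of size $N$. It matches every bundle to one of its nodes, and the dummy can be matched only to the extra bundle. Delete the dummy and call the result $R$. Each original bundle $b$ has its own node $o_b\in R$, in an atom meeting $\operatorname{supp}b$. If that atom is a ball $A_x$, then $t(x)\le t(x)/4+2r_b$, so its diameter is at most $t(x)/2\le2r_b$. This proves (a).

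By Lemma 2.5, $B(v,t(v))$ meets the support of a bundle of radius at most $t(v)$. Therefore $d(v,R)\le5t(v)$ for every $v$. If $v$ is not concentrated, this is at most $40c(v)$.

For a selected node $x$, since $|R\cap A_x|\le1$,

$$d(x,R)\le5t(x)-\sum_{i\in R\cap A_x}\bigl(5t(x)-d(x,i)\bigr).$$

The right side is affine in the indicator vector of $R$. Its value at $y$ is

$$\sum_{i\in A_x}y_id(x,i)+5t(x)\bigl(1-y(A_x)\bigr)\le20\int_0^{t(x)/4}\bigl(1-y(B(x,r))\bigr)\,dr\le20c(x).$$

By (4), every concentrated $v$ has an affine upper bound on $d(v,R)$ whose value at $y$ is at most $24c(v)$.

Summing gives an affine upper bound on $C_{facil}(R)+C_{ship}(R)$ whose value at $y$ is at most $40T$. Minimizing it over the common independent sets of size $N$ proves (b). ∎

### 3.2 Turning an attack into a violated inequality

**Lemma 3.2.** *Let $R$ be as in Lemma 3.1, and let $F$ be an attack on $R$. In polynomial time one can find sets $U_0,U_1,U_2$, each of $y$-mass less than $\alpha+1$, such that*

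$$C_{ship}(R\setminus F)\le600\,C_{ship}(R)+300\,C_{ship}(V\setminus U_0)+50\,C_{ship}(V\setminus U_1)+50\,C_{ship}(V\setminus U_2).$$

**Proof:** Let $r(v)=d(v,R\setminus F)$, a 1-Lipschitz function. The first term pays for the nodes with $r(v)\le600\,d(v,R)$. Divide the other nodes into the set $D_0$, where $t(v)>r(v)/150$, and the set $D_1$, where $t(v)\le r(v)/150$.

For a set $D$, construct a *$\kappa$-net* by scanning $D$ in nonincreasing order of $r$. Keep $v$ unless $d(v,x)\le\kappa r(x)$ for some previously kept $x$. Distinct net points satisfy $d(x,x')>\kappa\max\{r(x),r(x')\}$. Every $v\in D$ has a net point $x$ with $r(x)\ge r(v)$ and $d(v,x)\le\kappa r(x)$.

*The nodes of $D_0$.* Take a $\frac1{300}$-net $X_0$ of $D_0$. The balls $B(x,r(x)/600)$ for $x\in X_0$ are disjoint. Each contains a node of $R$, which must belong to $F$. Thus $|X_0|\le\alpha$. Put

$$U_0=\bigcup_{x\in X_0}B(x,r(x)/150).$$

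Each ball in this union has mass less than $1$, so $y(U_0)\le\alpha$. For $v\in D_0$ we have $B(v,r(v)/300)\subseteq U_0$, so $r(v)\le300\,d(v,V\setminus U_0)$.

*The nodes of $D_1$.* Take a $\frac1{12}$-net $X$ of $D_1$, and split it into sets $X_1,X_2$ whose sizes differ by at most $1$. For $x\in X$, define the *core* $Q_x=B(x,r(x)/50)$. The cores are disjoint. For $j=1,2$ put

$$U_j=\bigcup_{x\in X_j}B(x,r(x)/6)\ \setminus\ \bigcup_{x\in X\setminus X_j}Q_x .$$

As before, a bundle is dead if $o_b\in F$, so at most $\alpha$ bundles are dead. By Lemma 3.1(a), a bundle of radius at most $r(x)/6$ whose support meets $B(x,r(x)/6)$ is dead. This has two consequences.

* By Lemma 2.5, the ball $B(x,r(x)/6)$ contains less than one unit of mass outside the dead bundles.
* Each core contains the entire support of a dead bundle. Indeed, some bundle of radius at most $t(x)$ meets $B(x,t(x))$, and its support lies in $B(x,3t(x))\subseteq Q_x$.

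So $|X\setminus X_j|$ distinct dead bundles avoid $U_j$. If $X_j\neq\emptyset$, it follows that

$$y(U_j)<\alpha-|X\setminus X_j|+|X_j|\le\alpha+1.$$

If $X_j=\emptyset$, then $U_j=\emptyset$.

Finally, let $v\in D_1$ and $B_v=B(v,r(v)/50)$. Suppose a core $Q_x$ meets $B_v$. Then $d(v,x)\le(r(v)+r(x))/50$, and the Lipschitz property gives $d(v,x)\le2r(x)/49$. Since $4/49<1/12$, no second core meets $B_v$. Moreover, $B_v\subseteq B(x,r(x)/6)$.

If instead no core meets $B_v$, then $B_v\subseteq B(x,r(x)/6)$ for the net point $x$ of $v$. In both cases $B_v\subseteq U_j$ for the index $j$ with $x\in X_j$. Hence $r(v)\le50\,d(v,V\setminus U_j)$.

Multiplying these bounds by the demands and summing proves the lemma. ∎

**Theorem 3.3.** *A polynomial time $\rho$-approximation for the attack problem yields a polynomial time $O(\rho)$-approximation for $\alpha$_RFTFL with unit strengths under a matroid constraint. In particular, robust $k$-median and robust matroid median have deterministic polynomial time $O(\log\alpha)$-approximations. On $\beta$-decomposable metrics, they have $O(\beta)$-approximations running in expected polynomial time.*

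**Proof:** Given $y$ satisfying (2), compute $R$, a $\rho$-approximate attack $F$, and the sets of Lemma 3.2. If some $U_j$ has $C_{ship}(V\setminus U_j)>T$, then $y$ violates (3). Otherwise $C_{ship}(R\setminus F)\le24400T$, so $R$ costs at most $(40+24400\rho)T$. Apply Lemma 1.1 and Theorems 2.4 and 2.9. ∎

## 4. Hardness of robust fault-tolerant facility location on general graphs

We now show that the ratio cannot be independent of $\alpha$, even with unit strengths. We start from the following form of the hardness of uniform sparsest cut. It is Lemma 3 of Bonnet [Bon], derived there from the reduction of OpenAI [Ope].

**Theorem 4.1 ([Ope, Bon]).** *For every fixed integer $h\ge1$ there are an integer $W\ge1$ and a polynomial time reduction from 3-SAT with the following properties. The output is a graph $J$ on $\nu\ge2$ vertices, with nonnegative rational edge weights $w_e$ of total at most $W$.*

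* *If the formula is satisfiable, $J$ has a cut of weight at most $1$ with at least $\nu/40000$ vertices on each side.*
* *Otherwise, every vertex set $S$ has cut weight at least $h|S|(\nu-|S|)/\nu^2$.*

Fix a sufficiently large integer $K$, and set

$$\delta=K^{-3},\qquad h=\delta^{-2},\qquad\sigma=\frac1{hW},\qquad\ell=\sigma^{-2}.$$

All of these are constants. Let $Y$ be the space obtained from $J$ by viewing each edge as a unit interval. Let $d_Y$ be its path distance, truncated at $1$.

Define a probability measure $\mu$ on $Y$ by spreading mass $\sigma w_e$ uniformly along each edge $e$, and dividing the rest equally among the vertices. The edges have total mass at most $1/h$. Give $Y^\ell$ the product measure and the metric

$$d_\ell(x,x')=\min_{L\subseteq[\ell]}\Bigl(\sigma|L|+\max_{i\notin L}d_Y(x_i,x'_i)\Bigr),$$

where an empty maximum is $0$. The triangle inequality follows by taking the union of two index sets. Also $d_\ell\le1$.

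**Lemma 4.2.** *If the formula is unsatisfiable, every 1-Lipschitz function $\varphi$ on $Y^\ell$ has variance at most $2\delta^2$.*

**Proof:** Fix all coordinates but one, and let $g:Y\to\mathbb R$ be the resulting function. Any two of its values differ by at most $\sigma$, and it is Lipschitz along each edge. Let $g'$ be its derivative along the edges, with $g'=0$ at the vertices.

Apply the cut bound of Theorem 4.1 to the level sets of $g$ and integrate. For independent uniform vertices $u,u'$, this gives

$$\mathbb E|g(u)-g(u')|\le\frac2h\sum_{e=\{v,v'\}}w_e|g(v)-g(v')|\le\frac2{h\sigma}\,\mathbb E_\mu|g'| .$$

Two independent samples $u,u'$ from $\mu$ are both vertices except with probability at most $2/h$. Therefore

$$\operatorname{Var}g=\tfrac12\,\mathbb E_{u,u'\sim\mu}\bigl(g(u)-g(u')\bigr)^2\le\frac1h\,\mathbb E_\mu|g'|+\frac{\sigma^2}h .$$

The Efron–Stein inequality bounds the variance on a product space by the sum of the expected variances in the separate coordinates. Hence

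$$\operatorname{Var}\varphi\le\frac1h\,\mathbb E\sum_{i=1}^\ell|\partial_i\varphi|+\frac{\ell\sigma^2}h .$$

On each product of vertices and open edges, $\varphi$ is 1-Lipschitz in the maximum norm of the edge coordinates. By Rademacher's theorem it is differentiable almost everywhere, and at such points $\sum_i|\partial_i\varphi|\le1$. Thus $\operatorname{Var}\varphi\le2/h=2\delta^2$. ∎

Let $\eta=1/20000$. In the satisfiable case, let $S$ be a side of the cut in Theorem 4.1. For $u\in Y$, let $\chi(u)$ indicate whether the vertex nearest to $u$ lies in $S$, breaking ties arbitrarily. Put

$$p=\mathbb E_\mu\chi,\qquad\Sigma(x)=\sum_i\chi(x_i),\qquad G=\{x\in Y^\ell:\Sigma(x)>\ell p\}.$$

**Lemma 4.3.** *If the formula is satisfiable, then $G$ has measure at most $0.51$. The points at distance at least $\eta$ from its complement have measure at least $0.1$.*

**Proof:** We have $\min\{p,1-p\}\ge1/80000$. So the binomial variable $\Sigma$ has standard deviation $\tau\ge1/(400\sigma)$. For large $K$, the Berry–Esseen theorem gives

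$$\Pr[\Sigma>\ell p]\le0.51,\qquad\Pr[\Sigma\ge\ell p+\tau]\ge0.15 .$$

Call a coordinate *exposed* if it is within distance $\eta$ of the midpoint of a cut edge. The cut has weight at most $1$, so the expected number of exposed coordinates is at most $2\eta\sigma\ell=2\eta/\sigma$. With probability at least $0.95$, there are at most $40\eta/\sigma$ of them.

Thus a set of points $x$ of measure at least $0.1$ satisfies both this bound and $\Sigma(x)\ge\ell p+\tau$. For such a point, suppose $d_\ell(x,x')<\eta$. The minimizing set $L$ has size less than $\eta/\sigma$, and outside $L$ only exposed coordinates can change their value of $\chi$. Hence $|\Sigma(x)-\Sigma(x')|<41\eta/\sigma<\tau$, and $x'\in G$. ∎

**Lemma 4.4.** *In polynomial time one can construct a metric space $(Z,d)$ with $N\ge10$ points and diameter at most $1+\delta$, with the following properties.*

* *If the formula is satisfiable, some $F$ with $|F|\le0.6N$ has $\sum_zd(z,Z\setminus F)\ge\eta N/20$.*
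* *Otherwise, every $F$ with $|F|\le0.9N$ has $\sum_zd(z,Z\setminus F)\le10\delta N$.*

**Proof:** Divide each edge of $Y$ into $2K^3$ equal intervals, and round each interior point to the midpoint of its interval. Applied in every coordinate, this moves a point of $Y^\ell$ by at most $\delta$. In the satisfiable case it almost surely preserves $\Sigma$.

The set $X$ of rounded points has polynomial size and carries a rational probability measure $\mu'$. Let $Z$ contain $\lceil h|X|\mu'(x)\rceil$ copies of each $x\in X$. For distinct members of $Z$, set $d=\delta+d_\ell$.

We have $h|X|\le N\le(h+1)|X|$, so the uniform measure on $Z$ gives each $x$ probability at least $\frac h{h+1}\mu'(x)$. We can therefore couple a uniform $z\in Z$ with a random $x\in Y^\ell$ so that $z$ is a copy of the rounding of $x$, except with probability at most $\delta^2$.

In the satisfiable case, let $F$ consist of the members of $Z$ lying in $G$. Then $|F|\le(0.51+\delta^2)N\le0.6N$. By Lemma 4.3, at least $(0.1-\delta^2)N\ge N/20$ members have $d_\ell$-distance at least $\eta-\delta>0$ from $Z\setminus F$. Their $d$-distance from $Z\setminus F$ is at least $\eta$.

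In the unsatisfiable case, apply Lemma 4.2 to $\varphi(x)=d_\ell(x,Z\setminus F)$, which takes values in $[0,1]$. The coupling gives

$$\operatorname{Var}\varphi(z)\le2\operatorname{Var}\varphi(x)+2\,\mathbb E\bigl(\varphi(z)-\varphi(x)\bigr)^2\le8\delta^2 .$$

Since $\varphi$ vanishes on at least a tenth of $Z$, we get $(\mathbb E\,\varphi(z))^2\le80\delta^2$. Hence $\mathbb E\,d(z,Z\setminus F)\le\delta+9\delta$. ∎

**Theorem 4.5.** *Unless P = NP, neither the attack problem nor $\alpha$_RFTFL has a polynomial time constant approximation, even with unit strengths.*

**Proof:** Let $\rho\ge1$ be a constant, and choose $K>80\rho/\eta$ large enough for the preceding lemmas. Take the complete graph on $Z$ with edge lengths $d$, unit demands and zero opening costs. Set $\alpha=\lfloor0.8N\rfloor$. By Lemma 4.4, a $\rho$-approximate attack on $R=Z$ decides satisfiability.

For $\alpha$_RFTFL we need one more step, because we cannot evaluate the cost of the returned solution. Attach $K$ leaves to each node of $Z$, by edges of length $\delta$. Each leaf has demand $0$ and opening cost $K^{-2}$. We show that the number of leaves opened by a $\rho$-approximate solution decides satisfiability.

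If the formula is unsatisfiable, opening $Z$ costs at most $10N/K^3$. A $\rho$-approximate solution then costs less than $N/(10K^2)$, so it opens fewer than $N/10$ leaves.

Now suppose the formula is satisfiable. Opening every node has opening cost $N/K$. An attack can close a client's node together with all its leaves for at most $N/K$ clients. Each of these clients pays at most $2$, and every other client pays at most $\delta$. Hence $C^*\le4N/K$.

On the other hand, consider a solution with at most $N/10$ leaves. The adversary can close all of its leaves and all of its facilities in the set $F$ of Lemma 4.4, since these number at most $0.7N\le\alpha$. Such a solution costs at least $\eta N/20>\rho C^*$. So a $\rho$-approximate solution opens more than $N/10$ leaves. ∎
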